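\documentclass[final]{aipproc}
\layoutstyle{8x11single}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\A}{\mathcal{A}}

\begin{document}

\title{Stable Non-singular Universes without Symmetry in Palatini $f(R)$ Gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}
{address={}}

\begin{abstract}
We determine whether the Palatini model $f(R)=R+R^2/R_P$ can avoid the big bang once homogeneity and isotropy are dropped. We first show that, for $R_P>0$ and fluids obeying the null energy condition, anisotropic Bianchi I solutions are geodesically incomplete whenever the energy density stays bounded away from $-R_P/8\kappa^2$ from above. We then show that this threshold is sharp. For a canonical scalar field whose potential has a suitable minimum at that value, we construct flat bouncing solutions with $f_R>0$ at all times and prove that they are nonlinearly stable, to the past and to the future, with no symmetry assumption. On every closed orientable three-manifold there is an open set of initial data whose developments bounce, are causally geodesically complete, and have bounded curvature. The potential can be chosen so that all the energy conditions hold throughout the bounce.
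\end{abstract}

\maketitle

\section{Introduction}

General Relativity (GR) leaves little room for a universe without a beginning. If matter obeys the null energy condition, a globally hyperbolic universe with compact sections that expands in all directions at some instant is past incomplete, unless those sections are spherical spaces \cite{GL}. It is thus natural to ask whether high curvature corrections can replace the big bang by a bounce. Palatini $f(R)$ theories, in which metric and connection are varied independently, are attractive for this purpose because they add no new degrees of freedom. Olmo \cite{Olmo09} (see also \cite{BOSA}) found that the model $f(R)=R+R^2/R_P$ has flat homogeneous and isotropic (FLRW) bounces sourced by ordinary fluids, and asked whether the mechanism survives with less symmetry.

The answers obtained afterwards were negative. Those bounces occur where $f_R\equiv df/dR$ vanishes. Koivisto \cite{Koivisto} found that linear perturbations of the flat dust model diverge there. Barrag\'an and Olmo \cite{BO} showed that any Bianchi I shear diverges there too. For a fluid with constant equation of state they concluded that $f(R)$ models cannot be free of singularities, and they obtained regular Bianchi I bounces by adding a term $R_{\mu\nu}R^{\mu\nu}$ to the Lagrangian. To our knowledge, no Palatini bounce has been shown to withstand general nonlinear perturbations.\\

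This work has two aims. The first is to locate the obstruction precisely. We will see that for $R_P>0$, and with no assumption on the equation of state beyond the null energy condition, it is a bound on the energy density, with threshold $-R_P/8\kappa^2$. The second and main aim is to show that at this threshold the same Lagrangian, coupled to a minimally coupled canonical scalar field, has a bounce of a different kind. The zero of $f_R$ is now pushed to the infinite past, and the resulting universe is stable under all sufficiently small perturbations, for all time and in the full nonlinear theory.\\

We begin with the field equations and the Bianchi I obstruction. Next we construct the bouncing backgrounds, including a family in closed form. We then remove all symmetry assumptions and prove global existence, bounded curvature and geodesic completeness. The last section relates these results to earlier work and states their limits.

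\section{Field Equations}

We consider the action
\begin{equation}
S=\frac{1}{2\kappa^2}\int d^4x\sqrt{-g}\,f(R)+S_m[g,\psi]\ ,\qquad f(R)=R+\frac{R^2}{R_P}\ ,
\end{equation}
where $R=g^{\mu\nu}R_{\mu\nu}(\Gamma)$ and the torsionless connection $\Gamma$ does not enter $S_m$. Matter responds only to $g_{\mu\nu}$, which we call the physical metric. We use signature $(-+++)$ and units $\kappa^2=1$, $|R_P|=2$. Where $f_R>0$, the connection equation makes $\Gamma$ the Levi-Civita connection of $q_{\mu\nu}=f_Rg_{\mu\nu}$, and the metric equation and its trace read
\begin{equation}\label{eq:field}
f_RR_{\mu\nu}(q)-\tfrac12 f g_{\mu\nu}=T_{\mu\nu}\ ,\qquad R=-T\ .
\end{equation}

Except in the next section, we take $R_P=2$ and the matter Lagrangian $X/2-V(\psi)$, with $X=-g^{\mu\nu}\partial_\mu\psi\partial_\nu\psi$. For a timelike gradient this is a perfect fluid with $\rho=X/2+V$ and $P=X/2-V$, and the null energy condition always holds. Define
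\begin{equation}
u=1+4V\ ,\qquad y=1/f_R\ ,\qquad v^2=-q^{\mu\nu}\partial_\mu\psi\partial_\nu\psi=yX\ .
\end{equation}
Since $T=X-4V$, we have $f_R=u-X$, that is,
\begin{equation}\label{eq:y}
g_{\mu\nu}=y\,q_{\mu\nu}\ ,\qquad y=\frac{1+v^2}{u}\ .
\end{equation}
Using $f=(f_R^2-1)/2$, equation (\ref{eq:field}) and the scalar equation $\Box_g\psi=dV/d\psi$ become
\begin{align}
R_{\mu\nu}(q)&=y\,\partial_\mu\psi\partial_\nu\psi+\tfrac14\left[1+y(v^2-1)\right]q_{\mu\nu}\ ,\label{eq:Ric}\\
\nabla^\mu(y\,\partial_\mu\psi)&=\tfrac14y^2\,du/d\psi\ ,\label{eq:psi}
\end{align}
where $\nabla$ refers to $q$. This Einstein frame form is known from studies of Palatini inflation \cite{EERW,AKLT}. The trace of (\ref{eq:Ric}) gives $R(q)=1-y$, and hence $1+R=1/y$. The steps can therefore be reversed, and every solution of (\ref{eq:y})--(\ref{eq:psi}) with $y>0$ solves the Palatini equations.

The principal part of (\ref{eq:psi}) is $u^{-1}[(1+v^2)q^{\mu\nu}-2\nabla^\mu\psi\nabla^\nu\psi]\nabla_\mu\nabla_\nu\psi$. For $u>0$ and a timelike gradient it is hyperbolic, with squared sound speed
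\begin{equation}
c^2=\frac{1+v^2}{1+3v^2}\in\left(\tfrac13,1\right]\ .
\end{equation}
In harmonic coordinates, (\ref{eq:Ric}) and (\ref{eq:psi}) are thus a system of quasilinear wave equations, and the harmonic condition propagates by the Bianchi identity. We use the standard local theory of such systems \cite{HKM,RingBook}. Smooth data satisfying the constraints on a compact slice have a smooth local development, unique up to diffeomorphisms, which depends continuously on the data on compact time intervals (Cauchy stability).

\section{Anisotropic Singularities}

Let us first see what any successful model must evade. Take $R_P=\pm2$ and a smooth Bianchi I solution $g=-d\tau^2+\sum a_i^2(dx^i)^2$ with a comoving perfect fluid obeying $\rho+P\geq0$. No equation of state is assumed. Suppose that at some instant $f_R>0$ and the shear is nonzero. We claim that {\it the solution is null geodesically incomplete if either}
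\begin{equation}\label{eq:nogo}
\text{(a)}\quad R_P>0\ \text{ and }\ \inf\rho>-\frac{R_P}{8\kappa^2}\ ,\qquad\text{or}\qquad\text{(b)}\quad R_P<0\ \text{ and }\ \rho+3P\geq0\ .
\end{equation}
This covers all such fluids that satisfy the usual energy conditions.

While $f_R>0$, write $q=-dt^2+\sum b_i^2(dx^i)^2$, $b=(b_1b_2b_3)^{1/3}$ and $H=\dot b/b$. Equation (\ref{eq:field}) gives $\dot b_i/b_i=H+\Sigma_i/b^3$, with constants $\Sigma_i$ of zero sum, and
\begin{equation}\label{eq:BI}
3H^2=\frac{\rho\pm(1-f_R)^2/4}{f_R^2}+\frac{\sum\Sigma_i^2}{2b^6}\ ,\qquad \dot H=-\frac{\rho+P}{2f_R^2}-\frac{\sum\Sigma_i^2}{2b^6}<0\ ,
\end{equation}
where the sign is that of $R_P$. The physical expansion rates differ by $(\Sigma_i-\Sigma_j)/(f_Ra_1a_2a_3)$. As noted in \cite{BO}, a smooth solution therefore cannot reach $f_R=0$, so (\ref{eq:BI}) holds at all times. Since $H$ is strictly decreasing, we may assume, after reversing time if necessary, that $H(t_0)>0$ for some $t_0$. Then $H\geq H(t_0)$ for $t\leq t_0$.

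We now bound $f_RH$ from below for $t\leq t_0$. This is immediate where $f_R$ exceeds a fixed positive number. In case (a), let $\rho\geq-1/4+\Delta$ with $\Delta>0$. Then $3f_R^2H^2\geq\Delta-f_R/2\geq\Delta/2$ whenever $f_R\leq\Delta$. In case (b) we have $1-f_R=\rho-3P\leq2\rho$, so $3f_R^2H^2\geq(1-f_R^2)/4\geq3/16$ whenever $f_R\leq1/2$.

Finally, choose an axis with $\Sigma_i\geq0$, so that $b_i/b$ is bounded to the past. A light ray along that axis has past affine length
\begin{equation}
\int a_i\,d\tau=\int\frac{b_i}{b}\,\frac{db}{f_RH}\leq{\rm const}\cdot b(t_0)<\infty\ ,
\end{equation}
which proves the claim.\\

The argument also tells us where to look. For $R_P>0$, a complete solution of this type needs $\inf f_R=0$ and an energy density that descends at least to $-R_P/8\kappa^2$. We show next that it need not descend any further.

\section{Bouncing Backgrounds}

Let $q=-dt^2+e^{2s}d\vec x^{\,2}$ with $H=ds/dt>0$. A prime denotes $d/ds$, and a bar marks the background values of $y$, $v$, $u$, $c$ and $\psi$. Define
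\begin{equation}
\epsilon=-\frac{H'}{H}\ ,\qquad\eta=-\frac{\epsilon'}{2\epsilon}\ ,\qquad m=2-\epsilon-\eta\ .
\end{equation}
Equations (\ref{eq:y}) and (\ref{eq:Ric}) are equivalent to
\begin{equation}\label{eq:bg}
\bar y=1+6(\epsilon-2)H^2\ ,\qquad\bar v^2=\frac{2\epsilon H^2}{\bar y}\ ,\qquad\bar u=\frac{1+\bar v^2}{\bar y}\ .
\end{equation}
We call a smooth positive function $H(s)$, $s\in\mathbb{R}$, {\it admissible} if
\begin{itemize}
\item $\epsilon>0$, $\bar y>0$, and $\eta$ is bounded together with each of its derivatives;
\item $\epsilon\to\epsilon_-\in(3,\infty)$ and $\eta\to0$ as $s\to-\infty$;
\item $\epsilon\to0$, $\eta\to\eta_+<3/2$ and $H\to h>0$, with $12h^2<1$, as $s\to+\infty$.
\end{itemize}
Given such an $H$, the field $\bar\psi(s)=\int(\bar v/H)\,ds$ is strictly increasing, and $V(\bar\psi(s))=(\bar u(s)-1)/4$ defines a smooth potential on its range. The scalar equation then follows from the Bianchi identity, because $\bar v\neq0$. Differentiating (\ref{eq:bg}), we find
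\begin{equation}\label{eq:bgder}
\frac{\bar y'}{\bar y}=6m\bar v^2\ ,\qquad\frac{\bar v'}{\bar v}=-2+m(1-3\bar v^2)\ ,\qquad
\beta\equiv\frac{\bar u'}{4\bar u\bar v^2}=-\frac{1+m(1+3\bar v^2)}{1+\bar v^2}\ .
\end{equation}
The limits at the two ends are
\begin{equation}\label{eq:limits}
\begin{array}{lllll}
s\to-\infty:\ &\bar v^2\to\dfrac{\epsilon_-}{3(\epsilon_--2)}\ ,\ &\bar c^2\to\dfrac{2\epsilon_--3}{3(\epsilon_--1)}\ ,\ &\beta\to\tfrac32(\epsilon_--2)\ ,\ &\bar v'/\bar v\to0\ ,\\[3mm]
s\to+\infty:&\bar v^2\to0\ ,&\bar c^2\to1\ ,&\beta\to\eta_+-3\ ,&\bar v'/\bar v\to-\eta_+\ .
\end{array}
\end{equation}
In particular $\epsilon$ and $\bar v^2$ are bounded. By (\ref{eq:bgder}) and $\epsilon'=-2\eta\epsilon$, so are $\beta$, $\bar v'/\bar v$, and each derivative of these four functions.

The physical scale factor is $a=e^s\sqrt{\bar y}$, and the physical time and Hubble rate are given by
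\begin{equation}\label{eq:phys}
d\tau=\ell\,ds\ ,\qquad\ell^2=\frac{\bar y}{H^2}=\frac1{H^2}+6(\epsilon-2)\ ,\qquad\HH=\frac{1+3m\bar v^2}{\ell}\ .
\end{equation}
The function $\ell$ has positive finite limits at both ends, so $\tau$ covers the whole real line. Moreover, $\HH$ tends to
\begin{equation}\label{eq:Hpm}
\HH_-=-\frac{\epsilon_--1}{\sqrt{6(\epsilon_--2)}}<0\ ,\qquad\HH_+=\frac{h}{\sqrt{1-12h^2}}>0\ .
\end{equation}
The universe thus starts in a contracting de Sitter phase, bounces at a point where $f_R>0$, and ends in an expanding de Sitter phase. The constant $h$ can be as small as we like. Once $H\ll1$ we have $f_R=1+O(H^2)$ and $\bar v^2=O(H^2)$, and GR is recovered.

In the remote past $\bar\psi$ tends to a finite value $\psi_-$, with $\bar\psi-\psi_-\sim\bar v/(\epsilon_-H)$. Then (\ref{eq:bg}) gives
\begin{equation}\label{eq:well}
V+\frac14\sim\frac{\epsilon_-(2\epsilon_--3)}{12(\epsilon_--2)}\,(\psi-\psi_-)^2\ .
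\end{equation}
The potential has a quadratic minimum precisely at the threshold in (\ref{eq:nogo}).\\

A family in closed form is obtained from $H=h+p/t$, $t>0$, with $0<p<1/3$ and $0<12h^2<1-2p$. With $d=1-12h^2$,
\begin{equation}
Q(t)=d\,t^2-24ph\,t+6p(1-2p)>0\ ,\qquad\bar y=\frac{Q}{t^2}\ ,\qquad\bar v^2=\frac{2p}{Q}\ ,\qquad a=t^{p-1}e^{ht}\sqrt Q\ .
\end{equation}
The variable $z=p/(p+ht)\in(0,1)$ obeys $z'=-\eta z$, with $\epsilon=z^2/p$ and $\eta=z(1-z)/p$. Hence $H$ is admissible, with $\epsilon_-=1/p$ and $\eta_+=0$. The potential is bounded and analytic on the whole line,
\begin{equation}\label{eq:V}
V=\frac14\left[\frac{t^2(Q+2p)}{Q^2}-1\right]\ ,\qquad
t(\psi)=\frac1d\left[12ph+\sqrt{6p(1-2p-12h^2)}\,\sinh\left(\sqrt{\frac{d}{2p}}\,\psi\right)\right]\ .
\end{equation}

Other admissible choices keep the negative energies away from the bounce. All the energy conditions hold strictly when $0<V<X$, which by (\ref{eq:bg}) means $1-3\bar v^2<\bar y<1+\bar v^2$. During a stage with constant $\epsilon=\epsilon_0>2$ we have $\bar y>1$, and this condition reduces to $\bar y<\epsilon_0/[3(\epsilon_0-2)]$. In the same stage $\ell\HH=1-\epsilon_0(\bar y-1)/\bar y$, so the bounce occurs at $\bar y=\epsilon_0/(\epsilon_0-1)$. This value lies in the allowed range if $\epsilon_0<5/2$.

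We may therefore take $\epsilon$ non-increasing, equal to $\epsilon_-$ at early times, and equal to $\epsilon_0\in(2,5/2)$ from $\bar y=2$ until $H$ is very small. After that we let it decay, eventually as a multiple of $e^{-s}$. This profile is admissible. Before the $\epsilon_0$ stage, $\eta\geq0$ and $\bar y\geq2$ give $\ell\HH\leq1-\epsilon/2<0$. After it, $\bar v^2$ is small and $\HH>0$. There is then a single bounce, and all the energy conditions hold strictly around it.

\section{Non-singular Universes without Symmetry}

\subsection{Variables and main result}

Fix an admissible $H(s)$ and its potential. Let $M$ be any closed orientable three-manifold. It has a global frame $Y_1,Y_2,Y_3$, which we fix. We denote by $\|\cdot\|_n$ the $L^2$ Sobolev norm with up to $n$ derivatives $Y_a$, and by $\|\cdot\|_{C^j}$ the corresponding uniform norms.

We use the scalar field as a clock, defining $s$ by $\psi=\bar\psi(s)$, and we identify the slices along their normals. Then
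\begin{equation}
q=-e^{2\nu}H^{-2}ds^2+q_s\ ,\qquad e_0=He^{-\nu}\partial_s\ ,\qquad v=\bar v\,e^{-\nu}\ ,\qquad u=\bar u(s)\ ,
\end{equation}
where $q_s$ is the spatial metric, $e_0$ is the unit normal, and $H$ always stands for the given function $H(s)$. Let $e_I$, $I=1,2,3$, be an orthonormal frame of $q_s$, Fermi transported along $e_0$. This gauge exists near any compact level set on which $d\psi$ is timelike, since its construction only involves ordinary differential equations. We introduce normalized variables by
\begin{equation}
e_I=HE_I=HE_I^aY_a\ ,\qquad q(\nabla_{e_I}e_0,e_J)=H(\delta_{IJ}+k_{IJ})\ ,\qquad q(\nabla_{e_I}e_J,e_B)=H\gamma_{IJB}\ ,
\end{equation}
with $k_{IJ}=k_{JI}$ and $\gamma_{IJB}=-\gamma_{IBJ}$. Repeated indices are summed. We also set
\begin{equation}
\vartheta=k_{II}\ ,\qquad\alpha_J=E_J\nu\ ,\qquad\omega_J=\alpha_J+\gamma_{CJC}\ ,\qquad U=(\nu,k_{IJ},\gamma_{IJB},\omega_J,E_I^a)\ .
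\end{equation}
Small $U$ means that the slice is large in Hubble units, with small shear and spatial curvature, and with expansion and field velocity close to their background values. Our main result is the following.\\

{\it There are an integer $n$ and constants $\delta_0,\mu>0$ such that every smooth set of data on $s=0$ that satisfies the constraints and $\|U(0)\|_n<\delta_0$ develops into a smooth solution on all of $\mathbb{R}\times M$. This solution has $f_R>0$ and, for each $j$,}
\begin{equation}\label{eq:decay}
\|U(s)\|_{C^j}\leq C_je^{-\mu|s|}\ .
\end{equation}
{\it The physical metric $g$ is timelike and null geodesically complete to the past and to the future. Its Riemann tensor and each of its covariant derivatives are bounded in the comoving orthonormal frame. Its principal expansion rates tend uniformly to $\HH_\mp$ as $s\to\mp\infty$, so that every comoving volume element contracts, attains a positive minimum, and re-expands.}\\

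The proof follows a scheme of Fournodavlos, Rodnianski and Speck \cite{FRS}. High derivatives are allowed to grow at a rate that does not depend on their order, the undifferentiated variables decay, and interpolation joins the two estimates.

\subsection{Evolution equations}

Let $K_{IJ}=H(\delta_{IJ}+k_{IJ})$ and $\mathsf a_I=e_I\nu$. Let $D$ and ${}^{(3)}R_{IJ}$ be the connection and Ricci tensor of $q_s$. Fermi transport means $\nabla_{e_0}e_I=\mathsf a_Ie_0$, and it gives $[\partial_s,e_I]=-H^{-1}e^\nu K_{IJ}e_J$. The $3+1$ curvature identities are
\begin{align}
e_0K_{IJ}&=-K_{CC}K_{IJ}-{}^{(3)}R_{IJ}+D_I\mathsf a_J+\mathsf a_I\mathsf a_J+R_{IJ}(q)\ ,\label{eq:K}\\
e_0(H\gamma_{IJB})&=D_JK_{IB}-D_BK_{IJ}-HK_{IC}\gamma_{CJB}+\mathsf a_JK_{IB}-\mathsf a_BK_{IJ}\ .\label{eq:Gam}
\end{align}
The second follows by computing $q(R(e_0,e_I)e_J,e_B)$ from its definition and comparing with the Codazzi equation. In addition, ${}^{(3)}R_{IJ}=H^2(E_C\gamma_{IJC}-E_I\gamma_{CJC}+\gamma*\gamma)$, where $*$ denotes a bilinear expression with constant coefficients.

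Since $\nabla^\mu\psi=-ve_0^\mu$, the scalar equation (\ref{eq:psi}) becomes
\begin{equation}
e_0v=c^2\left[-K_{CC}\,v+\frac{3v^2-1}{4u}\,\frac{du}{d\psi}\right]\ .
\end{equation}
Passing to the normalized variables and using (\ref{eq:Ric}) and (\ref{eq:bg}), we obtain
\begin{align}
\partial_s\nu&=F(s,\nu,\vartheta)\equiv\frac{\bar v'}{\bar v}+c^2\left[e^\nu(3+\vartheta)+\beta(e^{2\nu}-3\bar v^2)\right]\ ,\label{eq:nu}\\
\partial_sE_I&=\epsilon E_I-e^\nu(\delta_{IJ}+k_{IJ})E_J\ ,\label{eq:E}\\
\partial_sk_{IJ}&=e^\nu\left[E_{(I}\omega_{J)}-E_C\gamma_{(IJ)C}+\Lambda\delta_{IJ}+(\gamma,\omega)*(\gamma,\omega)\right]+\left[\epsilon-e^\nu(3+\vartheta)\right](\delta_{IJ}+k_{IJ})\ ,\label{eq:k}\\
\partial_s\gamma_{IJB}&=e^\nu\left[E_Jk_{IB}-E_Bk_{IJ}+\alpha_J\delta_{IB}-\alpha_B\delta_{IJ}+k*(\gamma,\omega)\right]+(\epsilon-e^\nu)\gamma_{IJB}\ .\label{eq:gamma}
\end{align}
Here $c^2$ is evaluated at $v=\bar ve^{-\nu}$, and
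\begin{equation}
\Lambda=\frac{1+y(v^2-1)}{4H^2}=3-\epsilon+\frac{\epsilon\bar v^2(e^{-4\nu}-1)}{2(1+\bar v^2)}\ .
\end{equation}
From (\ref{eq:bgder}) one checks that $F(s,0,0)=0$. The constraints follow from $R_{0J}(q)=0$ and $G_{00}(q)=[1+y(3v^2-1)]/4$. They read
\begin{align}
E_J\vartheta&=E_Ik_{IJ}+k*\gamma\ ,\label{eq:mom}\\
4\vartheta+\vartheta^2-|k|^2+2E_C\gamma_{IIC}+\gamma*\gamma&=\frac{\epsilon}{1+\bar v^2}\left[3\bar v^2(e^{-4\nu}-1)+2(e^{-2\nu}-1)\right]\ .\label{eq:ham}
\end{align}

We still need an equation for $\omega$. Applying $E_J$ to (\ref{eq:nu}) and using (\ref{eq:E}) gives
\begin{equation}
\partial_s\alpha_J=e^\nu c^2E_J\vartheta+(\epsilon+F_\nu)\alpha_J-e^\nu(\delta_{JC}+k_{JC})\alpha_C\ ,
\end{equation}
with $F_\nu=\partial F/\partial\nu$. When we contract $I$ with $B$ in (\ref{eq:gamma}), the derivative terms cancel by (\ref{eq:mom}). Adding the two equations and using (\ref{eq:mom}) once more, we find
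\begin{equation}\label{eq:omega}
\partial_s\omega_J=e^\nu c^2\left[E_Ik_{IJ}+k*\gamma\right]+(\epsilon-e^\nu)\omega_J+(2e^\nu+F_\nu)\alpha_J+e^\nu k*(\gamma,\omega)\ .
\end{equation}
All these equations are consequences of (\ref{eq:Ric}) and (\ref{eq:psi}). We use them only to estimate actual solutions, so the constraints hold on every slice.

\subsection{Global existence and decay}

We treat the two time directions together, writing $\sigma=|s|$. Constants are independent of $\sigma$ and $\delta_0$. We assume for the moment that $\|U\|_{C^1}\leq1$.\\

{\it High derivatives.} With $\alpha_J=\omega_J-\gamma_{CJC}$, equations (\ref{eq:nu})--(\ref{eq:gamma}) and (\ref{eq:omega}) take the form
\begin{equation}\label{eq:sys}
\partial_sU=\A^a(s,U)Y_aU+L(s)U+G(s,U)\ .
\end{equation}
The matrices $\A^a$ are proportional to $E^a_I$, so they vanish at $U=0$. The matrix $L(s)$ does not depend on the point of $M$, and $G$ vanishes to second order at $U=0$. By the previous section, all these coefficients and each of their derivatives are bounded uniformly in $s$.

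The $\A^a$ are symmetric for the inner product
\begin{equation}
\langle U,U\rangle=\nu^2+|k|^2+\tfrac12|\gamma|^2+c^{-2}|\omega|^2+|E|^2\ ,
\end{equation}
which is uniformly positive because $1\leq c^{-2}<3$. Indeed, for any field $\tilde U$ with the same index symmetries as $U$,
\begin{equation}\label{eq:sym}
\langle\tilde U,\A^aY_a\tilde U\rangle=e^\nu\left[E_I(\tilde k_{IJ}\tilde\omega_J)-E_C(\tilde k_{IJ}\tilde\gamma_{IJC})\right]\ .
\end{equation}

Let $Z$ be a product of at most $n$ fields $Y_a$. We use the Moser inequalities \cite{Taylor},
\begin{align*}
\|w_1w_2\|_n&\leq C_n\left(\|w_1\|_{C^0}\|w_2\|_n+\|w_1\|_n\|w_2\|_{C^0}\right)\ ,\\
\|[Z,w_1]w_2\|_0&\leq C_n\left(\|w_1\|_{C^1}\|w_2\|_{n-1}+\|w_1\|_n\|w_2\|_{C^0}\right)\ ,
\end{align*}
together with $\|\Phi(U)\|_n\leq C_n\|U\|_n$ for smooth $\Phi$ with $\Phi(0)=0$. Since $[Z,Y_a]$ has order at most $n$ and $|\A^a|\leq C|U|$, they give
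\begin{equation}
\|\partial_sZU-\A^aY_aZU-LZU\|_0\leq C_n\|U\|_{C^1}\|U\|_n\ .
\end{equation}
Now differentiate $\E_n=\sum_Z\int_M\langle ZU,ZU\rangle$. By (\ref{eq:sym}) and an integration by parts, the principal term is at most $C\|U\|_{C^1}\E_n$. The terms containing $L$ and $\partial_sc^{-2}$ are at most $2A\E_n$, where $A>0$ {\it does not depend on $n$}. For the latter term we use $|\partial_s\ln c^2|\leq C(|\bar v'/\bar v|+|F|)$. Hence, for every $n$,
\begin{equation}\label{eq:high}
\frac{d\E_n}{d\sigma}\leq\left(2A+C_n\|U\|_{C^1}\right)\E_n\ .
\end{equation}

{\it Undifferentiated variables.} Let $\Q$ denote any term bounded by $C\|U\|_{C^0}\|U\|_{C^1}$. Since the $E^a_I$ are components of $U$, every term $E_IU$ is of this type. In particular $\alpha_J=\Q$. Together with the constraint (\ref{eq:ham}), this gives
\begin{equation}\label{eq:alg}
\omega_J=\gamma_{CJC}+\Q\ ,\qquad\vartheta=-\epsilon\nu/\bar c^2+\Q\ .
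\end{equation}
Let $\hat k$ be the trace-free part of $k$, and $W=(\nu,\hat k,\gamma,E)$. By (\ref{eq:alg}), $\|U\|_{C^0}\leq C\|W\|_{C^0}$ when $\|U\|_{C^1}$ is small. Inserting (\ref{eq:alg}) in (\ref{eq:nu})--(\ref{eq:gamma}), we find that the linear part is diagonal:
\begin{equation}\label{eq:low}
\partial_s\nu=\lambda\nu+\Q\ ,\qquad\partial_s\hat k=(\epsilon-3)\hat k+\Q\ ,\qquad\partial_s\gamma=(\epsilon-1)\gamma+\Q\ ,\qquad\partial_sE=(\epsilon-1)E+\Q\ ,
\end{equation}
where
\begin{equation}
\lambda=F_\nu(s,0,0)-\epsilon=\bar c^2(3+2\beta)-\epsilon-\frac{\bar v'}{\bar v}\,\frac{4\bar v^2}{(1+\bar v^2)(1+3\bar v^2)}\ .
\end{equation}
By (\ref{eq:limits}), $\lambda\to\epsilon_--3$ as $s\to-\infty$ and $\lambda\to2\eta_+-3$ as $s\to+\infty$. All four coefficients in (\ref{eq:low}) therefore have positive limits in the past and negative limits in the future. This is the sign needed for decay in both directions. Fix $\mu>0$ with
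\begin{equation}
3\mu<\min\{\epsilon_--3,\ 3-2\eta_+,\ 1\}\ .
\end{equation}
Since the coefficients are bounded, the linear propagator from $\sigma_1$ to $\sigma\geq\sigma_1$ is at most $Ce^{-3\mu(\sigma-\sigma_1)}$. Integrating (\ref{eq:low}) along the comoving lines gives
\begin{equation}\label{eq:duh}
e^{3\mu\sigma}\|W(\sigma)\|_{C^0}\leq C\|W(0)\|_{C^0}+C\int_0^\sigma e^{3\mu\sigma_1}\|W\|_{C^0}\|U\|_{C^1}\,d\sigma_1\ .
\end{equation}

{\it Closing the estimates.} The Gagliardo--Nirenberg inequality \cite{Taylor} states that
\begin{equation}\label{eq:GN}
\|U\|_{C^j}\leq C\|U\|_{C^0}^{1-\theta}\|U\|_n^\theta\ ,\qquad\theta=\frac{j}{n-3/2}<1\ .
\end{equation}
Fix $n$ so large that $\theta(A+3\mu)\leq\mu$ for $j=1$. For small $\delta_0$, let $[0,\sigma_*)$ be the largest interval on which the solution exists in our gauge and obeys
\begin{equation}\label{eq:boot}
\|U\|_{C^1}\leq\delta_0^{1/2}e^{-\mu\sigma}\ .
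\end{equation}
It is nonempty by local existence and Sobolev embedding. On it $\int\|U\|_{C^1}d\sigma\leq1/\mu$, so Gronwall's inequality applied to (\ref{eq:duh}) and (\ref{eq:high}) yields
\begin{equation}\label{eq:two}
\|U\|_{C^0}\leq C\delta_0e^{-3\mu\sigma}\ ,\qquad\|U\|_{n'}\leq C_{n'}e^{A\sigma}\|U(0)\|_{n'}\quad\text{for every }n'\ .
\end{equation}
By (\ref{eq:GN}), $\|U\|_{C^1}\leq C\delta_0e^{-2\mu\sigma}$. This is a strict improvement of (\ref{eq:boot}) if $\delta_0$ is small enough.

Suppose that $\sigma_*$ is finite. By (\ref{eq:two}) and (\ref{eq:sys}), all derivatives of $U$ are bounded up to $\sigma_*$. The frame does not degenerate, because $\partial_s\ln|\det E|=3\epsilon-e^\nu(3+\vartheta)$ is bounded. The solution thus extends smoothly to the slice $\sigma_*$, where $u>0$, $v>0$, and the constraints hold. Local existence continues it, together with the gauge and the bound (\ref{eq:boot}), beyond that slice. This is a contradiction, so $\sigma_*=\infty$. Finally, (\ref{eq:decay}) follows from (\ref{eq:two}) by using (\ref{eq:GN}) with a sufficiently large $n'$ for each $j$. By (\ref{eq:sys}), the same decay holds for all mixed space and time derivatives.

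\subsection{Curvature and geodesics}

Let us now return to the physical metric. By (\ref{eq:y}) and (\ref{eq:phys}),
\begin{equation}
\sqrt y=H\ell e^\xi\ ,\qquad e^{2\xi}=\frac{1+\bar v^2e^{-2\nu}}{1+\bar v^2}\ ,
\end{equation}
so $f_R$ is positive and bounded, and $\xi$ decays with all its derivatives. The lapse of $g$ with respect to $s$ is $\hat N=\ell e^{\xi+\nu}$, which lies between two positive constants. An orthonormal frame of $g$ is $\hat e_0=\hat N^{-1}\partial_s$, $\hat e_I=\ell^{-1}e^{-\xi}E_I$. In this frame the expansion tensor and the acceleration are
\begin{equation}\label{eq:Khat}
\hat K_{IJ}=\frac{e^{-\xi}}{\ell}\left[\delta_{IJ}+k_{IJ}+e^{-\nu}(3m\bar v^2+\partial_s\xi)\delta_{IJ}\right]=\HH\,\delta_{IJ}+O(e^{-\mu|s|})\ ,\qquad\hat{\mathsf a}_I=\hat e_I(\xi+\nu)=O(e^{-\mu|s|})\ .
\end{equation}
The remaining connection coefficients are $\ell^{-1}e^{-\xi}(\gamma_{IJB}+\delta_{IB}E_J\xi-\delta_{IJ}E_B\xi)$.

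The unbounded function $H$ appears in these expressions only through $\ell$, and $\ell'/\ell=\epsilon+3m\bar v^2$ is bounded with all its derivatives. Hence all the connection coefficients and all their iterated frame derivatives are bounded. The components of the Riemann tensor and of its covariant derivatives are polynomials in these quantities, so they are bounded too. The statement about the expansion rates follows from (\ref{eq:Khat}) and (\ref{eq:Hpm}).

Consider next a future directed causal geodesic of $g$, with affine parameter $\chi$ and tangent $\mathsf E(\hat e_0+w_I\hat e_I)$, $|w|\leq1$. The geodesic equation gives
\begin{equation}
\frac{ds}{d\chi}=\frac{\mathsf E}{\hat N}\ ,\qquad\frac{d\ln\mathsf E}{ds}=-\hat N\left(\hat K_{IJ}w_Iw_J+\hat{\mathsf a}_Iw_I\right)\ .
\end{equation}
On a bounded range of $s$ the tangent stays in a compact set, so the geodesic extends to all $s\in\mathbb{R}$. For large $|s|$, $\hat K$ is definite with the sign of $s$. Therefore $d\ln\mathsf E/d|s|\leq Ce^{-\mu|s|}$, and $\mathsf E$ is bounded along the whole geodesic. It follows that $d\chi/ds$ is bounded below by a positive constant, so $\chi$ covers the real line. This completes the proof of the main result. The bound on $\mathsf E$ also shows that each freely falling observer measures bounded tidal forces.

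\subsection{Open sets of initial data}

The hypothesis of the main result can be met on every $M$ and with any shape of the initial slice. Let $q_*$ be an arbitrary smooth Riemannian metric on $M$, and take $q_{s=0}=l^2q_*$ and $k=0$. The momentum constraint holds trivially. The derivative of the right-hand side of (\ref{eq:ham}) at $\nu=0$ is $-4\epsilon/\bar c^2\neq0$. For large $l$ that constraint can thus be solved pointwise for $\nu$, and $\nu=O(l^{-2})$ in every $C^j$ norm. Since $E$, $\gamma$ and $\omega$ are $O(l^{-1})$, we have $\|U(0)\|_n<\delta_0$ for all large $l$.

Now perturb these data in any way compatible with the constraints, without requiring $\psi$ to be constant on the initial slice. By Cauchy stability, a small enough perturbation has a development containing a nearby Cauchy surface $\psi=\bar\psi(0)$ on which $\|U\|_n<\delta_0$. We conclude that {\it on every closed orientable three-manifold, the data that develop into complete bouncing universes of bounded curvature contain a nonempty open set of solutions of the constraints}, in the $C^\infty$ topology.

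In particular, {\it each of our FLRW backgrounds is nonlinearly stable on any flat torus}. For a large torus this is the case of flat $q_*$. For a smaller one, we lift the perturbation to a large covering torus. By uniqueness, the development is invariant under the covering group, and so it descends to the original torus.\\

Two further consequences follow. First, by (\ref{eq:two}) and (\ref{eq:Khat}), $X$ and $\hat K$ differ from their background values by $O(\delta_0)$, uniformly in $s$. For the profile with $2<\epsilon_0<5/2$ and small $\delta_0$, the perturbed universes therefore bounce inside a region where all the energy conditions hold strictly. Second, on a large torus we may take a small constant diagonal trace-free $k\neq0$ and solve (\ref{eq:ham}) for $\nu$. This gives complete anisotropic Bianchi I solutions with $\rho+P>0$ and $\rho>-R_P/8\kappa^2$ everywhere, with $\rho$ tending to that value in the infinite past. The threshold in (\ref{eq:nogo}) is thus sharp.

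\section{Summary and conclusions}

We have examined the Palatini model $f(R)=R+R^2/R_P$ beyond the FLRW setting of \cite{Olmo09}. For fluids that obey all the energy conditions at all times, any Bianchi I shear on the branch $f_R>0$ leads to geodesic incompleteness. For a canonical scalar field with a potential such as (\ref{eq:V}), the same Lagrangian has open sets of complete bouncing universes with bounded curvature. These have no symmetry and exist on any closed orientable spatial topology, including those for which GR excludes them \cite{GL}. The negative conclusion of \cite{BO} for constant equations of state therefore does not extend to general matter, and a Ricci squared term is not needed for a regular anisotropic bounce.\\

Several ingredients come from earlier work. The early phase is ekpyrotic ($\epsilon>3$) in the auxiliary metric, and such phases are known to suppress anisotropy \cite{EWST}. Their nonlinear past stability on the torus was proved by Beyer, Garfinkle, Isenberg and Oliynyk \cite{BGIO}, who also use the scalar field as a time function. They treat a canonical field with an exponential potential in GR, whose solutions end in a big bang. Their theorem does not cover (\ref{eq:psi}), in which the quartic kinetic term remains of leading order in the past. Future stability of de Sitter phases with a canonical field is due to Ringstr\"om \cite{Ring08}. Hyperbolic frame formulations have a long history (see \cite{BB} and references therein), and the scheme of \cite{FRS} was extended to general closed manifolds in \cite{GPR}. It is also known that a singular or ekpyrotic Einstein frame can look very different in the Jordan frame of a scalar-tensor theory \cite{Levin,FLM,Wetterich}. In our case the conformal factor is fixed by the quadratic Lagrangian and depends on the local kinetic energy of matter. What is new is that this factor yields a bounce, and that the whole physical spacetime can be controlled without symmetry.\\

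The result has definite limits. The initial data need no tuning, but the Lagrangian does, since the minimum of $V$ must equal $-R_P/8\kappa^2$. The weak energy condition then fails in the remote past, which (\ref{eq:nogo}) shows to be unavoidable for any flat bounce with $R_P>0$ and matter of this type that survives small shear. Completeness refers to $g_{\mu\nu}$, the metric to which matter couples. The auxiliary metric $q_{\mu\nu}$ is past incomplete, and the effective coupling $\kappa^2/f_R$ grows without bound as $\tau\to-\infty$ (see \cite{CPST} for the role of the Einstein frame in graviton propagation). Our estimates control this regime classically, but they say nothing about quantum corrections. Finally, we have not determined how far the set of non-singular solutions extends beyond the open sets found here.

\begin{thebibliography}{40}

\bibitem{GL} G.J. Galloway and E. Ling, {\it Commun. Math. Phys.} {\bf 360}, 611 (2018).

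\bibitem{Olmo09} G.J. Olmo, {\it New Phenomenology for Palatini $f(R)$ Theories: Non-singular Universes}, arXiv preprint (October 2009).

\bibitem{BOSA} C. Barrag\'an, G.J. Olmo and H. Sanchis-Alepuz, {\it Phys. Rev.} D {\bf 80}, 024016 (2009), arXiv:0907.0318.

\bibitem{Koivisto} T.S. Koivisto, {\it Bouncing Palatini cosmologies and their perturbations}, arXiv:1004.4298.

\bibitem{BO} C. Barrag\'an and G.J. Olmo, {\it Isotropic and Anisotropic Bouncing Cosmologies in Palatini Gravity}, arXiv:1005.4136.

\bibitem{EERW} V.-M. Enckell, K. Enqvist, S. R\"as\"anen and L.-P. Wahlman, {\it Inflation with $R^2$ term in the Palatini formalism}, arXiv:1810.05536.

\bibitem{AKLT} I. Antoniadis, A. Karam, A. Lykkas and K. Tamvakis, {\it Palatini inflation in models with an $R^2$ term}, arXiv:1810.10418.

\bibitem{HKM} T.J.R. Hughes, T. Kato and J.E. Marsden, {\it Arch. Rational Mech. Anal.} {\bf 63}, 273 (1977).

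\bibitem{RingBook} H. Ringstr\"om, {\it The Cauchy Problem in General Relativity}, European Mathematical Society (2009).

\bibitem{FRS} G. Fournodavlos, I. Rodnianski and J. Speck, {\it J. Amer. Math. Soc.} {\bf 36}, 827 (2023).

\bibitem{Taylor} M.E. Taylor, {\it Partial Differential Equations III: Nonlinear Equations}, Springer, Chapter 13.

\bibitem{EWST} J.K. Erickson, D.H. Wesley, P.J. Steinhardt and N. Turok, {\it Phys. Rev.} D {\bf 69}, 063514 (2004).

\bibitem{BGIO} F. Beyer, D. Garfinkle, J. Isenberg and T.A. Oliynyk, {\it Big bang stability and isotropisation for the Einstein-scalar field equations in the ekpyrotic regime}, arXiv:2604.00297.

\bibitem{Ring08} H. Ringstr\"om, {\it Invent. Math.} {\bf 173}, 123 (2008).

\bibitem{BB} L.T. Buchman and J.M. Bardeen, {\it A hyperbolic tetrad formulation of the Einstein equations for numerical relativity}, gr-qc/0301072.

\bibitem{GPR} H. Oude Groeniger, O. Petersen and H. Ringstr\"om, {\it Formation of quiescent big bang singularities}, arXiv:2309.11370.

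\bibitem{Levin} J.J. Levin, {\it Gravity-Driven Acceleration of the Cosmic Expansion}, gr-qc/9405061.

\bibitem{FLM} A. Fertig, J.-L. Lehners and E. Mallwitz, {\it Conflation: a new type of accelerated expansion}, arXiv:1507.04742.

\bibitem{Wetterich} C. Wetterich, {\it Crossing the Big Bang singularity}, arXiv:2004.04506.

\bibitem{CPST} P. Creminelli, D. Pirtskhalava, L. Santoni and E. Trincherini, {\it Stability of Geodesically Complete Cosmologies}, arXiv:1610.04207.

\end{thebibliography}
\end{document}
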